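\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\RES}{\mathsf{Res}}
\DeclareMathOperator{\Top}{Top}
\newcommand{\BinC}{\mathsf{Bin\mbox{-}Clique}^n_k}
\newcommand{\UnC}{\mathsf{Clique}^n_k}
\newcommand{\GG}{\mathcal{G}^n_{k,\epsilon}}
\newcommand{\E}{\mathbb{E}}

\title{$\RES(\log n)$ and the binary $k$-Clique Principle on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study refutations in $\RES(s)$, Resolution over $s$-DNFs, of the binary $k$-Clique Principle for a random graph with $k$ blocks of $n$ vertices and density below the clique threshold. Dantchev, Galesi and Martin gave a lower bound for $s\le\frac12\log\log n$. They singled out $s=\log n$ as the target, since at that point the system simulates Resolution on the unary encoding.

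Our main result reaches and passes this target. For $s=O(\log n)$ and $k\le n$, refutations need size $n^{k/(\log n)^{O(1)}}$, which is optimal up to the polylogarithmic factor in the exponent. For $k=n^{\Omega(1)}$ they need size $n^{k^{1-o(1)}}$ whenever $s=o(\log^2n/(\log\log n)^3)$. The proof rests on a switching lemma for restrictions that leave more variables free than H\aa stad's lemma allows.

For $s$ up to a constant times $\log n/\log(k\log n)$ we prove the bound $n^{\Omega(k/s^2)}$ for random graphs, and $n^{\Omega(k/s)}$ for a suitable graph. We also show that a loss nearly linear in $s$ is unavoidable in any argument that uses only the extension property of the graph.
\end{abstract}

\section{Introduction}

The \emph{$k$-Clique Principle} asserts that a graph $G$, made of $k$ blocks of $n$ vertices, has a clique meeting every block. Its \emph{unary} encoding $\UnC(G)$ has one variable per vertex. Its \emph{binary} encoding $\BinC(G)$ names the vertex chosen in each block by $\log n$ bits. If $G$ has no $k$-clique, exhaustive search refutes both formulas in size $n^{O(k)}$. This is expected to be optimal when $G$ is random.

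For the unary encoding on random graphs, $n^{\Omega(k)}$ lower bounds were proved for treelike Resolution \cite{BGL} and regular Resolution \cite{ABRLNR}. For general Resolution, Pang \cite{Pang21} proved $\exp(\Omega(k^{1-\delta}))$ for $k$ up to about $n^{1/3}$, and Atserias \cite{Ats} recently constructed worst-case hard graphs. For the binary encoding, Lauria, Pudl\'ak, R\"odl and Thapen \cite{LPRT} proved $n^{\Omega(k)}$ in Resolution. There are also recent bounds for Cutting Planes and bounded-depth Resolution over parities \cite{REGJR}, and for treelike semantic systems \cite{REGR}.

Dantchev, Galesi and Martin \cite{DGM} observed that $\RES(\log n)$ on the binary encoding simulates Resolution on the unary one, and began the study of $\BinC(G)$ in $\RES(s)$. Their main theorem states an $n^{\Omega(k)}$ bound for $s\le\frac12\log\log n$, with explicit exponent $(k-1)/(24^2s)$. The journal version, with Ghani \cite{DGGM}, gives the bound as $n^{\Omega(k)/d(s)}$ for $s=o((\log\log n)^{1/3})$, where $d$ grows faster than exponentially. We know of no earlier superpolynomial $\RES(\log n)$ lower bound for these formulas on random graphs.

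\subsection{Contributions}

Our main result (Theorem~\ref{thm:main}) holds for the random graphs used in \cite{DGM}, for all $k\le n$ and for every integer $r\ge1$. It says that $\RES(r\log n)$ refutations of $\BinC(G)$ have size at least
\[
2^{\,k/(\log n)^{O(r\log^2(2r))}}.
\]
For $\RES(\log n)$ this matches exhaustive search up to a polylogarithmic factor in the exponent. It is superpolynomial once $k$ exceeds a fixed power of $\log n$. For $k=n^{\Omega(1)}$ it gives $n^{k^{1-o(1)}}$ in $\RES(s)$ for all $s=o(\log^2n/(\log\log n)^3)$. The displayed bound also holds for $\RES(r)$ refutations of $\UnC(G)$.

\subsubsection{Small conjunctions}

For $s\le\log n/(400\log(k\log n))$ we prove $n^{\Omega(k/s^2)}$ on random graphs (Theorem~\ref{thm:small}). Thus the loss $d(s)$ of \cite{DGGM} becomes quadratic, and for $k=\log n$ the bound is superpolynomial for all $s=o(\sqrt{\log n})$. In the same range we obtain the exponent $\Omega(k/s)$ stated in \cite{DGM}, but for a different graph.

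\subsubsection{What remains open}

One would like an $n^{\Omega(k)}$ bound in $\RES(\log n)$ for every $k$. We do not prove this. The power of $\log n$ lost in Theorem~\ref{thm:main} is large, and that theorem says nothing for $k\le\log n$. Proposition~\ref{prop:limit} shows that the extension property behind \cite{LPRT,DGM} cannot suffice: some graphs have it and yet have $\RES(s)$ refutations of size $n^{O(1+k\log(2s)/s)}$.

\subsection{Techniques and Organization}

H\aa stad's switching lemma \cite{Has} leaves a small multiple of $1/s$ of the variables free. For $s\ge\log n$ it therefore fixes most blocks completely, and so falsifies the formula. The switching lemmas for small restrictions \cite{SBI,Raz,Alek}, and Pang's recent algebraic method \cite{Pang26}, lose a factor at least exponential in $s$ in the exponent. This is too much at $s=\log n$.

We leave a few bits free in every block, and then fix a sparse set of blocks to a clique. Suppose a CNF survives with a long canonical decision path. The clauses on the path may share many free variables. We remove this sharing one variable at a time, allowing the whole list of clauses to be replaced at each step by another with the same degree sequence. The list we end with is so well spread that the restriction falsifies one of its clauses.

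The two-stage restriction follows the pattern of \cite{SBI,Alek}, and the choice of a good degree scale is in the spirit of Razborov's switching lemma \cite{Raz}. Spread families, and the idea of replacing a witness by one that a decoder can find, come from work on sunflowers and thresholds \cite{ALWZ,FKNP,PP}. A different restriction lemma beyond H\aa stad's range, for independent restrictions, appears in OpenAI's depth-three circuit lower bound (see the account in \cite{Xie}).

Section~\ref{sec:prelim} has the preliminaries. Section~\ref{sec:clique} derives the main theorem from the switching lemma, which is proved in Section~\ref{sec:switch}. Section~\ref{sec:small} treats small $s$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. An \emph{$s$-DNF} is a disjunction of terms with at most $s$ literals each. The lines of a $\RES(s)$ refutation are $s$-DNFs, and the last line is empty. Each line is an initial clause, an axiom $l\vee\neg l$, or follows from earlier lines by one of the rules
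\[
\frac{\mathcal D_1\vee t_1\qquad \mathcal D_2\vee t_2}{\mathcal D_1\vee\mathcal D_2\vee(t_1\wedge t_2)},
\qquad
\frac{\mathcal D_1\vee\bigvee_j l_j\qquad \mathcal D_2\vee\bigwedge_j\neg l_j}{\mathcal D_1\vee\mathcal D_2},
\qquad
\frac{\mathcal D}{\mathcal D\vee t},
\qquad
\frac{\mathcal D\vee(t_1\wedge t_2)}{\mathcal D\vee t_1}.
\]
The \emph{size} is the number of lines. The \emph{record} of a line is its negation, viewed as a set of clauses of width at most $s$. We drop tautological clauses from records.

A partial assignment $\alpha$ \emph{satisfies} a clause if it makes one of its literals true, and \emph{falsifies} it if it makes all of them false. For a CNF $F$, we obtain $F|\alpha$ by deleting satisfied clauses and false literals. We use three classical results.

\begin{description}
\item[H\aa stad's lemma \cite{Has,OD}.] Given a $w$-DNF, leave each variable free independently with probability $1/(20w)$ and set the others uniformly at random. The resulting function has decision tree depth at least $t$ with probability at most $2^{-t}$.
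\item[Harris's inequality \cite{Har}.] For independent bits, conditioning on a decreasing event does not raise the probability of an increasing event.
\item[The Motzkin--Straus inequality \cite{MS}.] If a graph with independence number $\alpha$ has vertex weights $y_v\ge0$, then $\sum_vy_v^2+2\sum_{\{v,v'\}\in E}y_vy_{v'}\ge(\sum_vy_v)^2/\alpha$.
\end{description}

\section{The binary encoding of $k$-Clique}\label{sec:clique}

Throughout, $n=2^b$ is sufficiently large and $3\le k\le n$. The graph $G$ has blocks $V_1,\dots,V_k$, each a copy of $\{0,1\}^b$, and edges only between distinct blocks. The formula $\BinC(G)$ has $b$ variables for each block, so a total assignment is a tuple $x\in\prod_iV_i$. We write $x_B$ for its restriction to a set $B$ of blocks. For each non-adjacent pair of vertices in distinct blocks, the formula has the clause of width $2b$ that excludes the pair. The formula $\UnC(G)$ has a variable $v_a$ for each vertex $a$, the clauses $\bigvee_{a\in V_i}v_a$, and a clause $\neg v_a\vee\neg v_{a'}$ for each such pair. A \emph{clique on $Y\subseteq[k]$} has exactly one vertex in each block of $Y$.

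\begin{definition}
A \emph{local refutation of width $s$} for $G$ is a finite rooted DAG labelled by CNFs of width at most $s$ in the binary variables. The root has no clauses. For each node $R$ there is a set $Y$ of at most $2s$ blocks with the following property. If a clique $a$ on $Y$ falsifies no clause of $R$, then $R$ has a child $R'$ such that $a$ satisfies every clause of $R'\setminus R$.
\end{definition}

\begin{lemma}\label{lem:local}
A $\RES(rb)$ refutation of $\BinC(G)$, or a $\RES(r)$ refutation of $\UnC(G)$, gives a local refutation of width $rb$ with no more nodes than it has lines.
\end{lemma}

\begin{proof}
In the binary case label each line by its record, and let its children be its premises. Each rule acts on one term: $t_1\wedge t_2$, $\bigwedge_j\neg l_j$ or $t$. Let $Y$ be the set of blocks met by that term. The required property follows by inspecting the four rules. For an initial clause or an axiom, let $Y$ be its one or two blocks. Every clique on $Y$ then falsifies a clause of the record.

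In the unary case read $v_a$ as ``$a$ is the vertex chosen in its block''. A term then depends on at most $r$ blocks. Represent its negation by the clauses excluding each tuple on those blocks that makes it true. The same choices of $Y$ work.
\end{proof}

Fix $0<\epsilon<1$. As in \cite{BGL,DGM}, the random graph $G\sim\GG$ has each possible edge independently with probability $p=n^{-2(1+\epsilon)/(k-1)}$. Note that $p\ge n^{-8/k}$ and $1-p\le6b/k$. The expected number of $k$-cliques is $n^{-\epsilon k}$, so with high probability there is none. We will often use that there are at most $(kn+1)^t\le2^{3bt}$ sets of at most $t$ vertices.

\subsection{Lower bounds for $\RES(\log n)$ and beyond}

A \emph{$u$-box} is a pair $(x,Q)$, where $x$ is a total assignment and $Q$ is a set of variables with exactly $u$ in each block. Let $U_i$ be the set of $2^u$ vertices of $V_i$ that agree with $x$ outside $Q$, and let $U=\prod_iU_i$. The \emph{conflict graph} $M$ is the multigraph on $[k]$ with one edge $ij$ for each non-adjacent pair in $U_i\times U_j$, $i\ne j$. The box is \emph{sparse} if $M$ has maximum degree at most $b^3$ and any $t\le k/b^7$ blocks span at most $2t$ edges.

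\begin{lemma}[Local Extension Lemma]\label{lem:graph}
Let $k\ge b^2$. With high probability $G\sim\GG$ has both of the following properties.
\begin{enumerate}
\item Let $a\in V_i$, let $J$ be a set of at least $b/2$ bit positions, and let $X$ be a set of at most $b/100$ vertices outside $V_i$. Then flipping some two positions of $J$ turns $a$ into a common neighbour of $X$.
\item For every $u\ge1$ with $2^u\le b/100$, at least half of all $u$-boxes are sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are at least $b^2/9$ candidates. They fail independently, each with probability at most $|X|(1-p)\le1/2$. There are at most $2^{3b+3b^2/100}$ choices of $(a,J,X)$, so a union bound applies.

(2) Fix a box. Each degree in $M$ is binomial with mean at most $6b\cdot4^u\le b^3/6$, so it exceeds $b^3$ with probability at most $2^{-b^3}$. The number of edges on $t$ given blocks is binomial with mean at most $t^2b^3/(1000k)$. Hence the box fails to be sparse with probability at most
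\[
k2^{-b^3}+\sum_{1\le t\le k/b^7}\Big(\frac{ek}t\Big)^t\Big(\frac{tb^3}{100k}\Big)^{2t}\le\frac1b .
\]
By Markov's inequality, (2) fails for a given $u$ with probability at most $2/b$. There are at most $\log b$ values of $u$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for $3\le k\le n$, the following holds with high probability for $G\sim\GG$. The graph has no $k$-clique and, for every integer $r\ge1$, all $\RES(r\log n)$ refutations of $\BinC(G)$ and all $\RES(r)$ refutations of $\UnC(G)$ have size at least
\[
2^{\,k/(\log n)^{c\,r\log^2(2r)}}.
\]
\end{theorem}

\paragraph{Parameters.}
Let $u$ be the least positive integer with $2^{u-3}\ge1200u^2r$, and put $T=2^{u-3}=O(r\log^2(2r))$. We prove the bound $2^{k/b^{200T}}$. Every refutation has at least two lines, so we may assume $k\ge b^{200T}$. Fix $G$ as in Lemma~\ref{lem:graph}, and set
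\[
w=2rb,\qquad \ell=2T,\qquad \Gamma=b^{40},\qquad K=\lfloor k/b^{80T+10}\rfloor,\qquad m=K\Gamma^{2T},\qquad W=\lfloor k/(4b^7)\rfloor .
\]
Since $k\le n$, we have $T\le b/(200\log b)$. Therefore
\begin{equation}\label{eq:par}
2^u=4\ell\le b/100,\qquad w\le b^2,\qquad 3mw\le W,\qquad 5\sqrt{mw}\le K .
\end{equation}

\paragraph{The restriction.}
Choose a $u$-box $(x,Q)$ uniformly at random. \emph{Mark} each block independently with probability $b^{-7}$. A marked block $i$ is \emph{pinned} if
\begin{itemize}
\item $x_i$ is adjacent to $x_j$ for every other marked block $j$, and
\item at most $\ell$ marked blocks, including $i$, lie within distance $2$ of $i$ in $M$.
\end{itemize}
Let $I$ be the set of pinned blocks, so that $x_I$ is a clique. The restriction $\rho$ assigns, according to $x$, all variables outside $Q$ and all variables of pinned blocks.

Put $U_i'=\{x_i\}$ for $i\in I$. For $i\notin I$, let $U'_i$ be the set of common neighbours of $x_I$ in $U_i$. A \emph{position on $H$} is a clique in $\prod_{i\in H}U_i'$. It is \emph{safe} if it extends to a position on $H\cup Z$ whenever $|Z|\le3W$. Restricting a safe position to fewer blocks keeps it safe. The next lemma is a standard closure argument (compare \cite{Alek}).

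\begin{lemma}\label{lem:safe}
Suppose the box is sparse. Then the empty position is safe. A safe position on $H$ extends to a safe position on any $H'\supseteq H$ with $|H'|\le W$.
\end{lemma}

\begin{proof}
The pinned $M$-neighbours of a block $i\notin I$ are within distance $2$ of each other, so there are at most $\ell$ of them. Together with $i$ they span at most $2(\ell+1)$ edges. Hence $|U_i'|\ge4\ell-2(\ell+1)\ge7$.

Call a set of blocks \emph{closed} if every block outside it has at most two edges into it. We claim that every position on a closed set is safe. By sparsity, any $3W$ or fewer further blocks can be ordered so that each has at most four edges to earlier ones. Assign them in this order. At an unpinned block at most six vertices are forbidden, and at a pinned block there is no conflict. This proves the claim, and in particular the empty position is safe.

Starting from $H'$, repeatedly add a block with at least three edges into the current set. After $2|H'|+1$ additions we would have $3|H'|+1$ blocks spanning at least $6|H'|+3$ edges, against sparsity. So we reach a closed set of at most $3W$ blocks. Extend the given position to this set, and then restrict it to $H'$.
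\end{proof}

\paragraph{Normal clauses.}
A block is \emph{full} in a clause if all its $b$ variables occur there. The literals in a full block are falsified by exactly one vertex. A clause is \emph{normal} if these vertices form a clique, and the clause has at most $b/2$ variables in every block that is not full. A CNF is normal if all its clauses are. Assigning whole blocks preserves normality.

For a CNF $R$ of width at most $rb$, define $\widehat R$ as follows. Extend each clause in all possible ways so that every block in which it has more than $b/2$ variables becomes full. Keep only the normal clauses obtained. Then $\widehat R$ has width at most $w$, and
\begin{equation}\label{eq:hat}
\text{a clique that falsifies a clause of $R$ also falsifies a clause of $\widehat R$.}
\end{equation}

\paragraph{Paths.}
Let $F$ be a CNF with its clauses in a fixed order, and let $z\in U$. The \emph{path} of $z$ is the following sequence of at most $m$ clauses. Start with $A=\emptyset$. At step $j$, let $C_j$ be the first clause not satisfied by the values of $z$ outside $Q\setminus A$, and stop if there is none. Let $A_j$ be the set of variables of $C_j$ in $Q\setminus A$, and add $A_j$ to $A$. The path is \emph{long} if it has $m$ clauses.

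\begin{lemma}[Switching Lemma]\label{lem:switch}
Let $F$ be a normal CNF of width at most $w$. With probability at least $1-2^{-K}$, either the box is not sparse or the following holds. For every $z\in U$ with $z_I=x_I$ whose path is long, there is a set $B$ of blocks met by the path such that $\rho\cup z_B$ falsifies a clause of $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $K-1\ge k/b^{200T}$. By Lemma~\ref{lem:local} it suffices to rule out a local refutation of width $rb$ with fewer than $2^{K-1}$ nodes. Given one, Lemmas~\ref{lem:graph} and~\ref{lem:switch} let us fix a sparse box and a marking for which the conclusion of Lemma~\ref{lem:switch} holds for $\widehat R$ at every node $R$.

Adversary walks down from the root. At node $R$ he holds a safe position $a$ on at most $mw$ blocks such that $\rho\cup a$ satisfies all clauses of $\widehat R$. At the root the empty position will do. We show that he can always move to a child, which is impossible in a finite DAG.

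First he extends $a$ safely to the blocks of $Y$. By \eqref{eq:hat}, $a_Y$ falsifies no clause of $R$. So there is a child $R'$ whose new clauses are satisfied by $a_Y$. Thus $\rho\cup a$ satisfies all of $\widehat{R'}$.

Next he builds a path for $\widehat{R'}$. At step $j$ he extends $a$ safely to the blocks of $C_j$ and reads the values on $A_j$ from $a$. He never holds more than $2mw+w\le W$ blocks, so Lemma~\ref{lem:safe} applies throughout. The result is the path of the tuple $z$ obtained by completing $a$ with $x$. If it were long, then $\rho\cup a$ would falsify a clause of $\widehat{R'}$, whereas it satisfies them all. So the path stops early. Adversary keeps only the blocks met by the path, and this restores the invariant at $R'$.
\end{proof}

\section{The Switching Lemma}\label{sec:switch}

A \emph{list} is a sequence of clauses, with repetitions allowed. Relative to a box $(x,Q)$, a variable of a clause is \emph{loose} in that clause if it belongs to $Q$ or its literal is true under $x$. Let $\mathcal H=\{K\Gamma^j:0\le j<T\}$.

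\begin{definition}
Let $h\in\mathcal H$. A list of between $m/8$ and $m$ clauses is \emph{$h$-spread} if
\begin{enumerate}
\item each member has at most $\ell$ loose variables, and
\item for every set $Z$ of blocks and every $t\ge1$, at most $|Z|\,bm/(h\Gamma^t)$ members have $t$ or more loose variables in the blocks of $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:spread}
Let $F$ be a CNF of width at most $w$. With probability at least $1-2^{-K-1}$ the following holds for every $z\in U$ whose path is long. There are $h\in\mathcal H$ and a set $B$ of at most $2b^4h$ blocks met by the path such that $F|z_B$ has an $h$-spread list of clauses.
\end{lemma}

\begin{lemma}\label{lem:kill}
Let $F$ be a normal CNF of width at most $w$, and let $h\in\mathcal H$. The probability that the box is sparse, $F$ has an $h$-spread list, and $\rho$ falsifies no clause of $F$ is at most $2^{1-b^6h}$.
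\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
For each $h\in\mathcal H$, apply Lemma~\ref{lem:kill} to $F|a$ for every assignment $a$ to at most $2b^4h$ whole blocks. The total failure probability is at most $\sum_h2^{6b^5h}\,2^{1-b^6h}\le2^{-K-1}$. Now combine this with Lemma~\ref{lem:spread}.
\end{proof}

\subsection{From long paths to spread lists}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Put $q=2u/b$, so that $qw=4ur$. Put $g=\lfloor1/(20q)\rfloor\ge1/(40q)$. Steps 1 and 2 exclude two unlikely sets of boxes. Steps 3--5 construct the list for any remaining box.

\medskip\noindent\emph{Step 1: paths query few variables.}
We use Razborov's encoding (see \cite{Beame}), decoding from a total assignment as in \cite{Kel}. Suppose some long path ends with $|A|=t$. Let $y$ agree with $x$ outside $A$ and, for each $j$, falsify the literals of $C_j$ on $A_j$. As advice, record the places of $A_j$ within $C_j$ for all $j$, and the values of $x$ and $z$ there. There are at most $\binom{mw}t4^t$ advice strings.

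Once $y$ has been reset to $z$ on $A_1\cup\dots\cup A_{j-1}$, the first clause it falsifies is $C_j$. So $y$ and the advice determine $A$ and $x$, without reference to $Q$. Given $A$ and $x$, the probability of drawing this $x$ together with some $Q\supseteq A$ is at most $2^{-kb}q^t$. Summing over $y$ and the advice, such a path exists with probability at most $(4eqmw/t)^t$. This is at most $2^{-t}$ for $t\ge22qwm$. Hence, except with probability $2^{-m}$,
\begin{equation}\label{eq:few}
|A|\le22qwm\quad\text{for every long path.}
\end{equation}

\medskip\noindent\emph{Step 2: costs and exchanges.}
The \emph{degree} of a variable in a list is the number of members containing it. Given $h\in\mathcal H$ and $d\ge1$, the \emph{level} $\lambda(d)$ is the largest integer $\lambda\ge1$ with $d\le m/(h\Gamma^{\lambda-1})$. If $d>m/h$, we put $\lambda(d)=1$. Always $\lambda(d)\le\ell+1$. A variable of degree $d$ has \emph{weight} $d/\lambda(d)$, which is increasing in $d$. Variables of degree $0$ have weight $0$.

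Relative to a box, the \emph{cost} of a member is the sum of $1/\lambda(\deg v)$ over its loose variables $v$. The cost of the list is the total cost of its members. Each variable contributes at most its weight to this total.

A \emph{type} consists of a value $h\in\mathcal H$, an assignment $a$ to at most $b^2h$ whole blocks, and a multiset $\Delta$ of positive integers with sum at most $mw$. A list has this type if it consists of between $m/2$ and $m$ clauses of $F|a$ and its positive degrees form the multiset $\Delta$. We consider only types that have a list. The standard bound $e^{\pi\sqrt{2j/3}}$ on the number of partitions of $j$ leaves at most $2^{5\sqrt{mw}}\le2^K$ choices for $\Delta$. So there are at most $2^{4b^3h}$ types with a given $h$.

For each type and each box $(y,Q')$, fix a list of that type of least cost. Let $\Top_t(y,Q')$ consist of the $gt$ variables of largest degree in that list, with ties broken in a fixed way. If $gt>kb$, take all variables.

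Now choose uniformly an injection $\pi$ that sends each variable of $Q$ to a \emph{partner} in the same block and outside $Q$. Given the box, any $t$ specified variables are all partners with probability at most $(u/(b-u))^t\le q^t$. For $z\in U$ and $\sigma\subseteq Q$ define a new box by
\[
x^\sigma=\text{$x$ with the values of $z$ on $\sigma$},\qquad Q^\sigma=(Q\setminus\sigma)\cup\pi(\sigma).
\]
Call $(x,Q,\pi)$ \emph{bad} if, for some type, some $z\in U$ and some $\sigma\subseteq Q$ of size $t>b^4h$,
\begin{equation}\label{eq:bad}
\sigma\subseteq\Top_t(x^\sigma,Q^\sigma).
\end{equation}

Fix the type and $t$. Let $\pi^\sigma$ be the partner map for $Q^\sigma$ obtained by reversing the pairs $(v,\pi(v))$ with $v\in\sigma$. The map
\[
(x,Q,\pi,\sigma,z|_\sigma)\longmapsto(x^\sigma,Q^\sigma,\pi^\sigma,\sigma,x|_\sigma)
\]
is injective. Under \eqref{eq:bad}, $\sigma$ consists of partners of the new triple and lies in the set $\Top_t$ of the new box. That set does not depend on the partner map. Counting images, \eqref{eq:bad} holds for some $z$ and $\sigma$ with probability at most
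\[
2^t\;\E\binom{|\Top_t(x,Q)\cap\pi(Q)|}{t}\le2^t\binom{gt}tq^t\le(2egq)^t\le2^{-t}.
\]
So a triple is bad with probability at most $\sum_h2^{4b^3h-b^4h}\le2^{-K-3}$. By Markov's inequality, for all but a $2^{-K-2}$ fraction of boxes, fewer than half of the maps $\pi$ are bad.

Fix a box with this property and with \eqref{eq:few}. We have excluded probability at most $2^{-K-2}+2^{-m}\le2^{-K-1}$. Fix also $z\in U$ with a long path $C_1,\dots,C_m$.

\medskip\noindent\emph{Step 3: the initial list.}
Consider a variable of degree $d\ge1$ in the path. As $h$ ranges over the elements of $\mathcal H$ with $d\le m/h$, its levels are distinct. Its weights for these $h$ therefore sum to at most $d(1+\ln T)\le du$. The degrees sum to at most $mw$, so we can choose $h$ such that the variables of degree at most $m/h$ have total weight at most $mwu/T$. Let $B_0$ be the set of blocks containing a variable of degree above $m/h$. Then $|B_0|\le wh\le b^2h$.

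A literal of $C_j$ that is true under $z$ has its variable in $A_j$, and the sets $A_j$ are disjoint. Hence $z_{B_0}$ satisfies at most $u|B_0|\le m/2$ clauses of the path. Delete these, and restrict the others by $z_{B_0}$. This gives a list of some type $(h,z_{B_0},\Delta)$, and we fix this type from now on. No degree has increased, so the total weight $\Sigma$ of $\Delta$ is at most $mwu/T$.

In this list the partners have expected total weight at most $q\Sigma$. So we can fix a map $\pi$ that is not bad and whose partners have total weight at most $2q\Sigma$.

Consider the box $(x^A,Q^A)$. All variables of $Q$ that occur in the path belong to $A$. So a loose variable is either a partner or has a literal true under $z$. There are at most $|A|$ true literal occurrences, all on distinct variables. Those on variables of degree at most $\Gamma$ cost at most $1/T$ each, because $m/h\ge\Gamma^{T+1}$. At most $mw/\Gamma$ variables have larger degree. So the cost of the list relative to $(x^A,Q^A)$ is at most
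\begin{equation}\label{eq:start}
2q\Sigma+22qwm/T+mw/\Gamma .
\end{equation}

\medskip\noindent\emph{Step 4: undoing the exchanges.}
Let $\eta_1\ge\eta_2\ge\cdots$ be the weights of the degrees in $\Delta$, followed by zeros. Start with $\sigma=A$. While $t=|\sigma|>b^4h$, remove from $\sigma$ a variable $v\notin\Top_t(x^\sigma,Q^\sigma)$. Such a variable exists because $\pi$ is not bad.

This move puts $v$ back in the free set, may change its value, and takes $\pi(v)$ out of the free set. No variable other than $v$ becomes loose in any clause. In the least-cost list chosen before the move, $v$ has weight at most $\eta_{gt}$. So the least cost of a list of our type rises by at most $\eta_{gt}$. Over all moves it rises by at most $\sum_{t\ge1}\eta_{gt}\le\Sigma/g\le40q\Sigma$.

We end with $|\sigma|\le b^4h$. By \eqref{eq:start}, some list of our type then has cost, relative to $(x^\sigma,Q^\sigma)$, at most
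\[
42q\Sigma+\frac{22qwm}T+\frac{mw}\Gamma\le m\Big(\frac{256u^2r}T+\frac w\Gamma\Big)\le\frac m4 .
\]

\medskip\noindent\emph{Step 5: extracting a spread list.}
At least $m/4$ members of this list cost less than $1$. Keep only these, still measuring degrees in the whole list. Levels are at most $\ell+1$, so each kept member has at most $\ell$ loose variables. Among any $t$ of them, one has level at least $t+1$, and hence degree at most $m/(h\Gamma^t)$. A set $Z$ of blocks has $|Z|b$ variables, so condition (2) of the definition follows.

Let $B$ consist of $B_0$ and the blocks met by $\sigma$. All these blocks are met by the path, and $|B|\le2b^4h$. Discard the members with a loose variable in $B$. There are at most $|B|bm/(h\Gamma)\le m/8$ of them. In a remaining member, every literal in $B$ is false under $x^\sigma$ and has its variable outside $Q^\sigma$. On such variables $x^\sigma$ agrees with $z$. So the remaining members restrict to clauses of $F|z_B$. The boxes $(x,Q)$ and $(x^\sigma,Q^\sigma)$ agree outside $B$, so these clauses form an $h$-spread list relative to $(x,Q)$.
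\end{proof}

\subsection{Spread lists are falsified}

\begin{proof}[Proof of Lemma~\ref{lem:kill}]
A \emph{trap} is a set $P$ of at most $\ell$ blocks such that $x_P$ is a clique and some clause $C$ of $F$ has three properties: it is false under $x$, it meets every block of $P$, and all its variables from $Q$ lie in blocks of $P$. If all blocks of a trap are pinned, then $\rho$ falsifies a clause. In particular we need only consider boxes with no empty trap.

\medskip\noindent\emph{Step 1: many distant marked traps give a pinned one.}
Fix a sparse box with no empty trap. Scan the traps in a fixed order. Choose a trap if it is fully marked and at distance more than $4$ in $M$ from those already chosen. Stop after $j=b^6h$ choices.

Suppose $j$ traps are chosen, and condition on the outcome $P_1,\dots,P_j$. Let $N_t$ be the set of blocks outside $P_t$ within distance $2$ of it. The sets $N_t$ are disjoint from each other and from the chosen traps, and $|N_t|\le2\ell b^6$. For the marks outside the chosen traps, the conditioning says only that certain other traps are not fully marked. This is a decreasing event. By Harris's inequality, every $N_t$ contains a mark with probability at most $(2\ell/b)^j\le2^{-b^6h}$. If some $N_t$ contains no mark, then all blocks of $P_t$ are pinned.

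Suppose instead that fewer than $j$ traps are chosen. The set $Z$ of blocks within distance $4$ of them has size at most $2j\ell b^{12}\le b^{19}h$, and it meets every fully marked trap. There are at most $2^{2b^{20}h}$ sets of at most $b^{19}h$ blocks. So it suffices to prove, for each fixed such set $Z$, that the event
\[
\mathcal E:\quad\text{$F$ has an $h$-spread list, and no fully marked trap avoids $Z$}
\]
has probability at most $2^{1-b^{21}h}$ over the box and the marks.

\medskip\noindent\emph{Step 2: an auxiliary DNF.}
Condition on $Q$. The \emph{state} $\xi_i$ of block $i$ consists of $x_i$ and its mark. Draw a second state $\xi_i'$ by flipping each bit of $x_i$ independently with probability $1/b$ and drawing a fresh mark. The pairs $(\xi_i,\xi'_i)$ are independent, and each is exchangeable.

For $\beta\in\{0,1\}^k$, give block $i$ the state $\xi_i'$ if $\beta_i=1$ and the state $\xi_i$ otherwise. Let $\phi(\beta)=1$ if these states have a fully marked trap avoiding $Z$. Whether a given pair $(C,P)$ witnesses this depends only on the blocks of $C$. So $\phi$ is a $w$-DNF in $\beta$.

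Let $S$ contain each block independently with probability $1/(20w)$. Let $\phi_S$ be $\phi$ with the variables outside $S$ set to $0$. By exchangeability, $\phi_S$ has the same distribution as if those variables were set uniformly at random. By H\aa stad's lemma, $\phi_S$ has decision tree depth at least $b^{21}h$ with probability at most $2^{-b^{21}h}$. It remains to show that, for each $\xi$ in $\mathcal E$, the depth is this large with conditional probability at least $1/2$.

\medskip\noindent\emph{Step 3: many disjoint sensitive sets.}
Fix $\xi$ in $\mathcal E$, so that $\phi(0)=0$. Take an $h$-spread list and discard the members with a loose variable in $Z$. At most $m/b^{20}$ are lost, so $m'\ge m/16$ remain. For a remaining member $C$, let $P_C$ be the set of blocks containing its loose variables. It is nonempty, since otherwise the empty set would be a trap.

We choose a target vertex in each block of $P_C$, so that the targets form a clique and falsify all literals of $C$ in those blocks. First flip the bits of $x$ that make a literal of $C$ true. By normality, the resulting vertices in the full blocks form a clique. Then treat the other blocks of $P_C$ in turn. By Lemma~\ref{lem:graph}(1), flipping two bits that do not occur in $C$ makes the vertex adjacent to all targets chosen so far.

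Call $C$ \emph{active} if, for each $i\in P_C$, we have $i\in S$ and the state $\xi'_i$ is marked and has the target vertex. In that case $\phi_S$ equals $1$ on the indicator vector of $P_C$. If $C$ has $f\ge1$ loose variables in block $i$, the condition at $i$ holds with probability at least
\[
\frac1{20w}\cdot b^{-7}\cdot b^{-f-2}\Big(1-\frac1b\Big)^b\ge b^{-13f}.
\]

Let $y_C$ be the indicator that $C$ is active, divided by its probability. Put
\[
X_1=\sum_Cy_C,\qquad X_2=\sum_{P_C\cap P_{C'}\ne\emptyset}y_Cy_{C'},
\]
where the second sum is over ordered pairs of members and includes the diagonal. Then $\E X_1=m'$. Members with disjoint sets $P_C$ are independent, so $\operatorname{Var}X_1\le\E X_2$. If $C'$ has exactly $t$ loose variables in $P_C$, then $\E[y_Cy_{C'}]\le b^{13t}$. The spread condition for the sets $P_C$ gives
\[
\E X_2\le m'\sum_{t\ge1}b^{13t}\,\frac{\ell bm}{h\Gamma^t}\le\frac{(m')^2}{b^{25}h}.
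\]
By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both $X_1\ge m'/2$ and $X_2\le4(m')^2/(b^{25}h)$.

In that case apply the Motzkin--Straus inequality to the intersection graph of the sets $P_C$ of active members. It gives at least $X_1^2/X_2\ge b^{25}h/16$ active members with pairwise disjoint sets $P_C$. On input $0$, a decision tree for $\phi_S$ must query a variable in each of these sets. So its depth is at least $b^{21}h$, as required.
\end{proof}

\section{Small conjunctions and the extension property}\label{sec:small}

Call $G$ \emph{$(D,L)$-extendible} if every $D$-dimensional subcube of a block contains a common neighbour of any set of at most $L$ vertices from other blocks. For small $s$, H\aa stad's lemma combines directly with the width strategy of \cite{LPRT}, by the passage from decision trees to width used in \cite{SBI}.

\begin{lemma}\label{lem:ext}
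Let $D=\lfloor b/(80s)\rfloor\ge4\log(kb)$. If $G$ is $(D,L)$-extendible, then $\RES(s)$ refutations of $\BinC(G)$ have size at least $2^{DL/6}$.
\end{lemma}

\begin{proof}
Let $t=\lfloor DL/3\rfloor$. The claim is trivial if $t=0$. Otherwise $t\ge DL/6$, so suppose there is a refutation of size at most $2^t$.

Let $\rho$ leave each variable free independently with probability $1/(20s)$ and set the others at random. By the Chernoff bound, some block has fewer than $2D$ free variables with probability at most $ke^{-D/2}<1/2$. By H\aa stad's lemma, some line has decision tree depth above $t$ with probability at most $1/2$. Fix $\rho$ avoiding both events.

For a partial assignment $\alpha$ to the free variables, call a block \emph{busy} if $\alpha$ sets at least $D$ of its variables. Call $\alpha$ \emph{good} if some clique on the busy blocks is consistent with $\rho\cup\alpha$. A part of a good assignment is good. A good $\alpha$ with $|\alpha|<DL$ has a good extension to any further variable. In a busy block we follow the clique. In another block we choose any value. If that block becomes busy, it still has at least $D$ unset variables, and extendibility supplies a vertex.

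Adversary starts at the last line. He holds a good $\alpha$ with $|\alpha|\le t$ such that the current line is identically false under $\rho\cup\alpha$. He extends $\alpha$ along the decision trees of the premises, using at most $3t\le DL$ variables in all. By soundness one premise becomes identically false. He moves there and keeps only the branch of its tree. Eventually he falsifies an initial clause. Both its blocks are then busy, so its two vertices are adjacent, a contradiction.
\end{proof}

\begin{theorem}\label{thm:small}
Let $s$ range over the integers with $1\le s\le\log n/(400\log(k\log n))$.
\begin{enumerate}
\item With high probability over $G\sim\GG$, for all such $s$, $\RES(s)$ refutations of $\BinC(G)$ have size $n^{\Omega(k/s^2)}$.
\item There is a graph $G$ with no $k$-clique such that, for all such $s$, $\RES(s)$ refutations of $\BinC(G)$ have size $n^{\Omega(k/s)}$.
\end{enumerate}
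The implied constants are absolute.
\end{theorem}

\begin{proof}
In this range $D=\lfloor b/(80s)\rfloor\ge4\log(kb)$.

(1) Take $L=Dk/(16b)$, so that $p^L\ge2^{-D/2}$. A given subcube fails for a given set of vertices with probability at most $\exp(-2^{D/2})\le\exp(-(kb)^2)$. There are $2^{O(kb)}$ choices of $s$, subcube and set. So with high probability Lemma~\ref{lem:ext} applies, and it gives size at least $2^{D^2k/(96b)}$.

(2) Colour the vertices independently and uniformly with $k-1$ colours. Join vertices in distinct blocks when their colours differ. There is no $k$-clique. A given subcube misses a given colour with probability at most $\exp(-2^D/k)$. By a union bound, with high probability every subcube of each relevant dimension contains every colour. Then $G$ is $(D,k-2)$-extendible, and Lemma~\ref{lem:ext} applies.
\end{proof}

\begin{corollary}
For each fixed $r$ there is a constant $c_r$ with the following property. If $3\le k\le2^{\sqrt{\log n}}$, then with high probability over $G\sim\GG$, for all $s\le r\log n$, $\RES(s)$ refutations of $\BinC(G)$ have size $n^{\Omega(k/s^{c_r})}$.
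\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:small} for $s\le b^{1/3}$ and Theorem~\ref{thm:main} for larger $s$.
\end{proof}

Finally we show that extendibility alone cannot give an exponent independent of $s$.

\begin{proposition}\label{prop:limit}
There is a graph $G$ with no $k$-clique that is $(D,\min\{D,k-2\})$-extendible for every $D\le b$, and such that for every $s\le b$ the formula $\BinC(G)$ has $\RES(s)$ refutations of size $n^{O(1+k\log(2s)/s)}$.
\end{proposition}

\begin{proof}
Join vertices in distinct blocks when their Hamming weights differ modulo $k-1$. There is no $k$-clique. A subcube of dimension $D$ realises $\min\{D+1,k-1\}$ residues, which gives extendibility.

We describe the refutation from the last line backwards, by its records. Split each block into $\lceil b/s\rceil$ chunks of at most $s$ variables, and treat the chunks in turn. Prover queries the variables of a chunk. She then adds to the record the clauses of an $s$-CNF stating the chunk's Hamming weight. Each clause is added by a cut, whose other branch contains complementary literals and is closed by an axiom. She then forgets the queried bits.

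When all chunks are done, two blocks have congruent recorded weights. She queries their $2b$ variables. Each outcome falsifies either an initial clause or a recorded clause. In the second case she splits that clause by the $\wedge$-rule and ends in axioms.

There are at most $2(s+1)^{k\lceil b/s\rceil}$ records consisting only of chunk weights. Since $2^s\le n$, each accounts for $n^{O(1)}$ lines.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alek} {\sc Alekhnovich, M.} Lower bounds for $k$-DNF resolution on random 3-CNFs. {\em Comput. Complexity 20} (2011), 597--614.

\bibitem{ALWZ} {\sc Alweiss, R., Lovett, S., Wu, K., and Zhang, J.} Improved bounds for the sunflower lemma. {\em Ann. of Math. 194} (2021).

\bibitem{Ats} {\sc Atserias, A.} Hard clique formulas for resolution. arXiv:2601.12503 (2026).

\bibitem{ABRLNR} {\sc Atserias, A., Bonacina, I., de Rezende, S.~F., Lauria, M., Nordstr\"om, J., and Razborov, A.~A.} Clique is hard on average for regular resolution. {\em J. ACM 68} (2021).

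\bibitem{Beame} {\sc Beame, P.} A switching lemma primer. Technical report, University of Washington (1994).

\bibitem{BGL} {\sc Beyersdorff, O., Galesi, N., and Lauria, M.} Parameterized complexity of DPLL search procedures. {\em ACM Trans. Comput. Logic 14} (2013).

\bibitem{DGGM} {\sc Dantchev, S., Galesi, N., Ghani, A., and Martin, B.} Proof complexity and the binary encoding of combinatorial principles. {\em SIAM J. Comput. 53} (2024). arXiv:2008.02138.

\bibitem{DGM} {\sc Dantchev, S., Galesi, N., and Martin, B.} Resolution and the binary encoding of combinatorial principles. arXiv:1809.02843 (2018).

\bibitem{REGJR} {\sc de Rezende, S.~F., Engstr\"om, D., Ghannane, Y., Janett, D.~A., and Riazanov, A.} Average-case hardness of binary-encoded clique in proof and communication complexity. In {\em ICALP} (2026). arXiv:2605.10941.

\bibitem{REGR} {\sc de Rezende, S.~F., Engstr\"om, D., Ghannane, Y., and Risse, K.} Superpolynomial length lower bounds for tree-like semantic proof systems with bounded line size. arXiv:2604.28172 (2026).

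\bibitem{FKNP} {\sc Frankston, K., Kahn, J., Narayanan, B., and Park, J.} Thresholds versus fractional expectation-thresholds. {\em Ann. of Math. 194} (2021).

\bibitem{Har} {\sc Harris, T.~E.} A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc. 56} (1960), 13--20.

\bibitem{Has} {\sc H\aa stad, J.} Almost optimal lower bounds for small depth circuits. In {\em STOC} (1986), 6--20.

\bibitem{Kel} {\sc Kelley, Z.} An improved derandomization of the switching lemma. In {\em STOC} (2021).

\bibitem{LPRT} {\sc Lauria, M., Pudl\'ak, P., R\"odl, V., and Thapen, N.} The complexity of proving that a graph is Ramsey. {\em Combinatorica 37} (2017), 253--268.

\bibitem{MS} {\sc Motzkin, T.~S., and Straus, E.~G.} Maxima for graphs and a new proof of a theorem of Tur\'an. {\em Canad. J. Math. 17} (1965), 533--540.

\bibitem{OD} {\sc O'Donnell, R.} {\em Analysis of Boolean Functions}, Chapter 4. Cambridge University Press, 2014.

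\bibitem{Pang21} {\sc Pang, S.} Large clique is hard on average for resolution. In {\em CSR} (2021). ECCC TR19-068.

\bibitem{Pang26} {\sc Pang, S.} A degree--size relation for resolution over polynomials. arXiv:2610.00837 (2026).

\bibitem{PP} {\sc Park, J., and Pham, H.~T.} On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. arXiv:2204.10309 (2022).

\bibitem{Raz} {\sc Razborov, A.~A.} Pseudorandom generators hard for $k$-DNF resolution and polynomial calculus resolution. {\em Ann. of Math. 181} (2015), 415--472.

\bibitem{SBI} {\sc Segerlind, N., Buss, S.~R., and Impagliazzo, R.} A switching lemma for small restrictions and lower bounds for $k$-DNF resolution. {\em SIAM J. Comput. 33} (2004), 1171--1200.

\bibitem{Xie} {\sc Xie, Y.} What the machine invented: mining new mathematical instruments from OpenAI's October 2026 release of AI-generated mathematics, Section 9.3.2. arXiv:2610.17090 (2026).

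\end{thebibliography}

\end{document}
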